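# The extremal function for triangle-free linklessly embeddable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every triangle-free linklessly embeddable graph on $n\ge5$ vertices has at most $3n-10$ edges, unless it is $K_{3,n-3}$. This settles a conjecture of McCarty and Thomas. In particular, every triangle-free graph of average degree at least six is intrinsically linked.

## 1. Introduction

Graphs are finite and simple. Call a graph *linkless* if it has a piecewise linear embedding in $\mathbb R^3$ in which every two disjoint cycles have even linking number. This property is closed under minors. It is equivalent to the usual notion of linkless embeddability [10], and to having Colin de Verdière number $\mu\le4$ (see [7, Theorem 1.2]).

The best previous bounds for linkless graphs on $n$ vertices are as follows.

- In general there are at most $4n-10$ edges for $n\ge4$, by Mader's theorem on $K_6$ minors [6].
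- McCarty and Thomas [7] proved that a *bipartite* linkless graph with $n\ge5$ has at most $3n-10$ edges, unless it is $K_{3,n-3}$. They conjectured the same for triangle-free graphs [7, Conjecture 1.9].
- Thomas and Yoo [12] proved that conjecture for apex graphs; see also Pavelescu [8].
- For arbitrary triangle-free linkless graphs, the best bound I know of is $4n-16$ for $n\ge7$. Thomas and Yoo [12] proved it for triangle-free graphs with no $K_6$ minor.

We prove the conjecture in full.

**Theorem 1.** *Every triangle-free linkless graph on $n\ge5$ vertices has at most $3n-10$ edges, unless it is isomorphic to $K_{3,n-3}$.*

The bound is attained by $K_{3,n-3}$ minus an edge. The following consequences are immediate.

**Corollary.** *Every triangle-free graph of average degree at least six is intrinsically linked. Every triangle-free graph with $\mu\le4$ and $n\ge5$ has at most $3n-9$ edges.*

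We do not address the stronger conjectured bound $3n-9+t/3$ for graphs with $t$ triangles [7, Conjecture 1.10].

**Method.** Barsotti and Mattman [1] determine the intrinsically knotted graphs with 21 edges. They pass to a triangle-free graph, delete a few vertices, control the remainder by an Euler count, and study how the deleted vertices attach to a $K_{3,3}$ minor. Two steps of our proof, at the dense extreme, resemble this strategy. In Section 5, deleting a vertex and applying Euler's formula forces a crossing, and hence a $K_{3,4}$ minor. In Section 4, we study how the rest of the graph attaches to such a minor.

The reductions in Section 2 are modelled on those of [7]. The new difficulty is that identifying two vertices at distance two can create triangles. The reductions therefore give short paths that may overlap, where the bipartite case gives common neighbours. We handle overlaps with linking numbers, which only require paths with disjoint pairs of ends to be disjoint. A similar observation about $K_6$-schemes is recorded in [5].

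**Tools.** An $A$–$B$ path meets $A$ only in its first vertex and $B$ only in its last. We write $K_{4,4}^-$ for $K_{4,4}$ minus an edge. Besides Mantel's theorem and Euler's formula, we use three results.

**(T1)** (Conway–Gordon [2], Sachs [11]; see [4, Theorem 1.1].) In every embedding of $K_6$, $K_{3,3,1}$ or $K_{4,4}^-$, the sum of the linking numbers over all unordered pairs of disjoint cycles is odd.

**(T2)** (The two paths theorem, in the form [9, (2.4)].) Let $a,b,c,d$ be distinct vertices of a graph $\Gamma$. Then one of the following holds:

1. there are disjoint paths from $a$ to $c$ and from $b$ to $d$;
2. some set of at least two vertices of $\Gamma-\{a,b,c,d\}$ has at most three neighbours in $\Gamma$ outside itself;
3. $\Gamma$ can be drawn in a disc with $a,b,c,d$ on the boundary in this order.

**(T3)** (Menger's theorem and its augmenting form; see [3, §3.3].) If no single vertex meets all $A$–$B$ paths, then there are two disjoint $A$–$B$ paths. One of them may be required to start at the first vertex of any given $A$–$B$ path.

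## 2. A minimal counterexample

For a graph $J$, put
$$s(J)=|E(J)|-3|V(J)|+9.$$
Let $G$ be a counterexample to Theorem 1 with the fewest vertices, say $n$, and subject to that the fewest edges. Mantel's theorem, with its equality case, gives $n\ge8$. Adding an edge to $K_{3,n-3}$ creates a triangle, so edge-minimality gives $s(G)=0$. Vertex-minimality gives:

**(M)** A triangle-free minor $J$ of $G$ with $5\le|V(J)|<n$ has $s(J)\le-1$, unless $J\cong K_{3,m}$ for some $m$.

The exception cannot occur if $J$ has two adjacent vertices of degree at least four.

For a vertex set $S$, let $e(S)$ be the number of edges inside $S$, and let $N(S)$ be the set of its neighbours outside $S$. Call $S$ *separating* if $G-S$ is disconnected.

**Lemma 2.**

(a) *$G$ has minimum degree four or five.*

(b) *$G$ has no $K_{3,3}$ subgraph.*

(c) *Every proper induced subgraph $J$ of maximum degree at least four has $s(J)\le-1$.*

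(d) *Every separating set $S$ has $e(S)\le3|S|-11$. In particular, $G$ is $4$-connected, and no set with $|S|\le5$ and $e(S)\ge|S|$ is separating.*

*Proof.* (a) The average degree is less than six. Suppose $\deg v\le3$. By (M), $\deg v=3$ and $G-v\cong K_{3,n-4}$. The neighbours of $v$ lie in one class, so $G$ either is $K_{3,n-3}$ or contains $K_{4,4}^-$. Both are impossible.

For the other parts, note that a separating set $S$ gives $G=G_1\cup G_2$, where $G_1,G_2$ are proper induced subgraphs meeting in $G[S]$. Then
$$s(G_1)+s(G_2)=s(G[S]).\tag{1}$$

(b) Suppose $S$ spans a $K_{3,3}$, necessarily induced. Each vertex of $S$ has a neighbour outside $S$. If $G-S$ is connected, contracting it gives $K_{3,3,1}$, contrary to (T1). Otherwise, (1) and (M) show that some $G_i$ is $K_{3,m}$ with $m\ge4$. The vertices of $G_i-S$ then have degree three in $G$, a contradiction.

Part (c) follows from (M) and (b). Part (d) follows from (1) and (c). ∎

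An *$ij$-connector* is a common neighbour of $i$ and $j$, or an edge $ww'$ of $G-\{i,j\}$ with $w$ adjacent to $i$ and $w'$ adjacent to $j$. We treat connectors as vertex sets. Since adjacent vertices have no common neighbour, we have:

**(C1)** A vertex $ij$-connector is disjoint from every other $ij$-connector and has no neighbour in it.

**(C2)** If a connector $Q$ meets two disjoint $kl$-connectors, then all three are edges, and $Q$ is itself a $kl$-connector.

**Lemma 3.** *Let $J$ be a proper induced subgraph of $G$ with at least seven vertices. Let $i,j\in V(J)$ be adjacent, or joined by a path with interior outside $J$. Suppose that every neighbour of $i$ or $j$ in $J-\{i,j\}$ has all its neighbours in $J$. Then $J$ contains at least $s(J)+4-e(\{i,j\})$ disjoint $ij$-connectors.*

*Proof.* Let $c$ be the number of vertex connectors in $J$, and let $\tau$ be the maximum number of disjoint edge connectors. By (C1) there are $c+\tau$ disjoint connectors. The edge connectors form a bipartite graph, so by König's theorem they have a vertex cover of size $\tau$.

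In $J$, identify $i$ and $j$ to a vertex $z$, and delete the edges from $z$ to the cover. The result is a triangle-free minor $J'$ of $G$ with
$$s(J')=s(J)+3-e(\{i,j\})-c-\tau .$$
By (M), it suffices to exclude $J'\cong K_{3,m}$, where $m\ge3$. In that case Lemma 2(b) puts $z$ in a class $\{z,a,b\}$ of size three. Each vertex of the other class has all its $G$-neighbours in $\{i,j,a,b\}$, so it is adjacent to all four. This contradicts Lemma 2(b). ∎

**Lemma 4.** *Let $v$ have degree $d\in\{4,5\}$, and consider connectors in $G-N[v]$.*

(a) *Every pair in $N(v)$ has $7-d$ disjoint connectors.*

(b) *If $d=4$, every pair has a vertex connector. If $d=5$, the pairs with no vertex connector form a matching.*

*Proof.* For (a), apply Lemma 3 to $G-v$.

If (b) fails, some $i\in N(v)$ lies in $d-3$ pairs $ij$ with no vertex connector. Delete $v$ and add these edges $ij$. The result is a triangle-free minor with $s=0$, so it is $K_{3,n-4}$. By Lemma 2(b), $i$ lies in the class of size three. Each such $j$ therefore has degree three in the minor, and hence in $G$, a contradiction. ∎

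## 3. Linking numbers at a vertex

Let $v$ have degree $d\in\{4,5\}$. Call its neighbours $1,\dots,d$ the *roots*, and put $H=G-N[v]$. A *full set* is a connected vertex set of $H$ that contains a neighbour of every root.

An *$ij$-path* is the interior of a path from $i$ to $j$ in $G-v$. Thus connectors in $H$ are $ij$-paths. A *linkage* of type $ij|kl$ consists of an $ij$-path and a $kl$-path that remain disjoint when the roots $i,j$ and $k,l$ are added to them.

**Lemma 5.** *There is a symmetric $\mathbb Z_2$-valued function $\lambda$ on linkages with the following properties.*

(a) *If $(P,Q)$ and $(P,Q')$ are linkages of the same type, then $\lambda(P,Q)=\lambda(P,Q')$.*

(b) *If $d=5$, there are values $\omega(ij)\in\mathbb Z_2$, with sum $1$ over the ten pairs, such that the following holds. Let $\{i,j,k,l,m\}=N(v)$. If an $ij$-connector $P$ in $H$ is disjoint from connectors $Q_{kl},Q_{lm},Q_{mk}$ in $H$ for the indicated pairs, then*
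$$\lambda(P,Q_{kl})+\lambda(P,Q_{lm})+\lambda(P,Q_{mk})=\omega(ij).$$

(c) *If $d=4$ and $X,Y$ are disjoint full sets, then there are two linkages of the same type with different values of $\lambda$, each having one path in $X$ and the other in $Y$.*

*Proof.* Embed $G$ with all linking numbers even, and compute modulo two. Take a small ball $D$ about $v$ that meets $G$ in radial segments $vp_i$. Choose arcs $\alpha_{ij}$ in $D$ from $p_i$ to $p_j$ as follows.

- If $d=5$, the arcs form an embedded $K_5$.
- If $d=4$, put $\alpha_{kl}=p_kvp_l$ for $k,l\ne1$. Let $\alpha_{12},\alpha_{13},\alpha_{14}$ meet $G$ and one another only at their ends.

Arcs belonging to disjoint pairs are disjoint. Extend an $ij$-path $P$ through $i$ and $j$ to $p_i$ and $p_j$, and close it with $\alpha_{ij}$ to obtain a curve $\widehat P$. Define
$$\lambda(P,Q)=\operatorname{lk}(\widehat P,\widehat Q).$$

Let $C$ be the cycle $viPjv$ of $G$. For every mod $2$ cycle $Z$ of $G-V(C)$,
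$$\operatorname{lk}(\widehat P,Z)=\operatorname{lk}(C,Z)=0.\tag{2}$$
The first equality holds because $\widehat P+C$ lies in $D$ and $Z$ lies outside $D$. The second holds because $Z$ is a sum of cycles of $G$ disjoint from $C$.

(a) Apply (2) to $Z=\widehat Q+\widehat{Q'}$.

(b) We have $\widehat Q_{kl}+\widehat Q_{lm}+\widehat Q_{mk}=Z+T$, where $Z$ is as in (2) and $T=\alpha_{kl}+\alpha_{lm}+\alpha_{mk}$. So the sum in (b) equals $\operatorname{lk}(\widehat P,T)$. This number does not depend on the part of $\widehat P$ outside $D$; call it $\omega(ij)$.

Join the points $p_i$ to a point outside $D$, extending the $K_5$ to an embedded $K_6$. The numbers $\omega(ij)$ are the linking numbers of its ten pairs of disjoint triangles. Their sum is $1$ by (T1).

(c) Choose spanning trees of $X$ and $Y$, and one edge from each tree to each root. These determine $ij$-paths $X_{ij}$ and $Y_{ij}$. Add the edges at $v$ and the three arcs $\alpha_{1j}$. Contracting the two trees and the segments from $p_i$ to $i$ gives an embedded $K_{3,3,1}$ with classes $\{v,X,Y\}$, $\{2,3,4\}$ and $\{1\}$.

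Each of its nine pairs of disjoint cycles consists of a triangle $1jh$, where $h\in\{v,X,Y\}$, and the complementary $4$-cycle. For $h=v$, the corresponding cycles before contraction are separated by $D$. So (T1) gives
$$\sum_{j=2}^4\bigl(\lambda(X_{1j},Y_{kl})+\lambda(Y_{1j},X_{kl})\bigr)=1,$$
where $\{j,k,l\}=\{2,3,4\}$. Some summand is nonzero. ∎

## 4. A vertex of degree four does not have two full sets

**Proposition 6.** *If $v$ has degree four, then $H=G-N[v]$ does not contain two disjoint full sets.*

*Proof.* Suppose it does. All connectors below lie in $H$. By Lemma 4 and (C1), each pair $ij$ of roots has a family $\mathcal Q_{ij}$ of three disjoint connectors, one of which is a vertex $q_{ij}$.

**Step 1. No single vertex is full.**

Suppose $y$ is full. Two members of $\mathcal Q_{12}$ and two members of $\mathcal Q_{34}$ avoid $y$. Either one of the former is disjoint from one of the latter, or by (C2) the former are both $34$-connectors. In either case there is a linkage $(Q,Q')$ of type $12|34$ avoiding $y$.

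In any linkage $(P,P')$ of this type, one path avoids $y$, say $P'$. By Lemma 5(a),
$$\lambda(P,P')=\lambda(y,P')=\lambda(y,Q')=\lambda(Q,Q').$$
The same argument applies to each type, contradicting Lemma 5(c).

By Step 1, $(q_{ij},q_{kl})$ is a linkage. Call a linkage of type $ij|kl$ *standard* if its value is $\lambda(q_{ij},q_{kl})$.

**Step 2. In a nonstandard linkage of type $ij|kl$, the $ij$-path meets every $kl$-connector.**

By Lemma 5(a), it suffices to show that every $kl$-connector $Q'$ belongs to a standard linkage. If $q_{ij}\notin Q'$, then $(q_{ij},Q')$ is standard. Otherwise, (C1) shows that $Q'$ misses the other two members of $\mathcal Q_{ij}$. One of them, $Q$, also misses $q_{kl}$, and
$$\lambda(Q,Q')=\lambda(Q,q_{kl})=\lambda(q_{ij},q_{kl}).$$
This proves Step 2.

Thus both paths of a nonstandard linkage are full. Each meets three disjoint connectors for one pair, including a vertex connector, so by (C1) each has at least four vertices. By Lemma 5(c), any two disjoint full sets contain such a linkage. Hence:

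$(*)$ *If two full sets are disjoint, each has at least four vertices.*

Choose disjoint full sets $X,Y$ with $|X|+|Y|$ minimum. After relabelling, $X$ is a $34$-path, $Y$ is a $12$-path, and they form a nonstandard linkage.

Every $34$-path in $H-Y$ forms a nonstandard linkage with $Y$. It therefore meets every $12$-connector and is full. So $X$ is a shortest such path. In particular, $X$ is induced, only its first vertex is adjacent to $3$, and only its last vertex is adjacent to $4$. A $34$-connector can thus meet $X$ only in its ends.

The symmetric statements hold for $Y$, and Steps 3–5 will also be used in their symmetric forms. Write $q=q_{12}\in X$ and $q'=q_{34}\in Y$.

**Step 3. Let $Q\in\mathcal Q_{12}$ differ from $q$. Let $I$ be the interior of the subpath of $X$ from $q$ to $Q$, which is nonempty by (C1). Let $K$ be the component of $H-(Y\cup Q\cup\{q\})$ containing $I$. Then $K\cap X=I$, and $K$ has a neighbour in $Y-Q$.**

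Since $X$ is induced, $X\cap Q$ is a subpath. If $K$ were adjacent to $3$ or $4$, then $K\cup X$ would contain a $34$-path missing $q$ or missing $Q$. This is impossible. Every component of $X-(Q\cup\{q\})$ other than $I$ is adjacent to $3$ or $4$, so $K\cap X=I$.

If $K$ had no neighbour in $Y-Q$, then $\{1,2,q\}\cup Q$ would be separating. This set spans a cycle of length four or five, contrary to Lemma 2(d).

**Step 4. At most one pair $(Q,Q')\in\mathcal Q_{12}\times\mathcal Q_{34}$ intersects, and both members of such a pair are edges.**

First, no $Q\in\mathcal Q_{12}$ is full. Otherwise $Q$ is an edge, by Step 1. By Step 3, the component of $H-Q$ containing $q$ contains the connected set $Y-Q$. Some member of $\mathcal Q_{34}$ misses $Q$, and it meets $Y$, so it lies in this component. The component is then full and disjoint from $Q$, contrary to $(*)$. Likewise no member of $\mathcal Q_{34}$ is full.

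It follows that an intersecting pair consists of two edges sharing one vertex. By (C2), no connector lies in two intersecting pairs. Two such pairs would therefore give disjoint full sets of size three, contrary to $(*)$.

**Step 5. At most one member of $\mathcal Q_{34}$ meets $X$.**

Suppose $Q'$ and $Q''$ both meet $X$. Each consists of an end of $X$ and a vertex of $Y$. By Step 4, they both miss $q$ and some other member $Q$ of $\mathcal Q_{12}$.

Split $X$ into two subpaths, one containing $q$ and the other containing $X\cap Q$. Add each of $Q,Q',Q''$ to the subpath it meets. This gives two disjoint full sets of total size at most $|X|+3<|X|+|Y|$, a contradiction.

Let $X^+$ be the union of $X$ and the members of $\mathcal Q_{12}$.

**Step 6. We may assume that some $Q'\in\mathcal Q_{34}$ other than $q'$ misses $X^+$.**

If there is no intersecting pair, this follows from Step 5. Otherwise let $c$ be the common vertex of the unique intersecting pair, and let $cx$ be its member in $\mathcal Q_{12}$. By the symmetry between $X$ and $Y$, assume $c\notin Y$. We may also assume that $c$ is adjacent to $3$.

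If $c\notin X$, then $x\in X$. Since $x$ is not adjacent to $3$, it is not the first vertex of $X$. Replacing the part of $X$ before $x$ by $c$ gives a $34$-path in $H-Y$ that is no longer than $X$. So we may assume $c\in X$. By Steps 4 and 5, the member of $\mathcal Q_{34}$ containing neither $q'$ nor $c$ now misses $X^+$. This proves Step 6.

Let $Y^*$ be the union of $Q'$ and the subpath of $Y$ from $q'$ to $Q'$. Then $Y^*$ misses $X^+$, by Steps 4 and 6 and because $12$-connectors meet $Y$ only in its ends.

List $\mathcal Q_{12}$ as $Q_1,Q_2,Q_3$ in order along $X$. Let $T_1$ consist of $Q_1$ and the part of $X$ before it. Let $T_3$ consist of $Q_3$ and the part of $X$ after it. Each of $T_1,T_3$ is connected and adjacent to at least three roots.

Form $H'$ from $H$ by contracting $T_1,Q_2,T_3,Q'$ to vertices $t_1,t_2,t_3,t'$. Then $X^+$ becomes the vertex set of a path $X'$ from $t_1$ through $t_2$ to $t_3$. Similarly, $Y^*$ becomes the vertex set of a path $Y'$ from $q'$ to $t'$.

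**Step 7. $H'$ contains an $X'$–$Y'$ path of each of the following kinds:**

(i) *one avoiding $t_1$ and $t_3$;*

(ii) *one avoiding $t_2$;*

(iii) *one avoiding $q'$, $t'$ and all uncontracted vertices of $Y-Y^*$.*

For $Q$ as in Step 3, go from $I$ through $K$ to $Y-Q$, and continue along $Y$ to $Y^*$. This route avoids $q$, $Q$ and $X-I$.

For (i), if $q$ is $Q_1$ or $Q_3$, take $Q$ to be the other of these two. If $q$ is $Q_2$, use Step 5 to choose $Q\in\{Q_1,Q_3\}$ so that the other one misses $Y$. That other connector also misses $K$, since it is connected and meets $X-I$. In both cases the route avoids $T_1\cup T_3$.

For (ii), choose $Q$ so that $Q_2$ is $Q$ or $q$. For (iii), apply the symmetric form of Step 3 to $q'$ and $Q'$.

**Step 8. $H'$ contains two disjoint $X'$–$Y'$ paths.**

Otherwise some vertex $u$ meets all $X'$–$Y'$ paths. By Step 7, $u$ is an uncontracted vertex, and it lies either off $Y$ or strictly between $q'$ and $Q'$ on $Y$. So every component of $Y-u$ meets $Y^*$, and $u$ separates $X$ from $Y$ in $H$.

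Let $F_1$ be the union of the components of $H-u$ that meet $X$, and let $F_2$ be the union of the others. By Step 2, $F_1$ contains no $34$-connector and $F_2$ contains no $12$-connector.

Form $J_1$ from $G[F_1\cup\{u,1,2,3,4\}]$ by deleting the edges from $u$ to $\{3,4\}$ and identifying $3$ with $4$. Form $J_2$ in the same way from $F_2$ and the pair $12$. These graphs are minors of $G$, since each identification can be made through $v$. The identifications create no triangles or parallel edges.

Both $X-u$ and $Y-u$ contain an edge, so each $J_i$ has two adjacent vertices of degree at least four. By (M), $s(J_1)+s(J_2)\le-2$. But $J_1$ and $J_2$ have $n+2$ vertices and $3n-13$ edges in total, so $s(J_1)+s(J_2)=-1$. This is a contradiction.

**Step 9. $G$ has a $K_{4,4}^-$ minor.**

By (T3) and Step 7(i), choose the two paths so that at least one starts outside $\{t_1,t_3\}$. Let their first vertices be $a,b$, in order along $X'$. Delete one end of $X'$ and cut the rest into two subpaths, as follows.

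- If $a$ is at or after $t_2$, delete $t_1$ and cut between $a$ and $b$.
- If $b$ is at or before $t_2$, delete $t_3$ and cut between $a$ and $b$.
- Otherwise $t_2$ lies strictly between $a$ and $b$, and by symmetry $b\ne t_3$. Delete $t_3$ and cut just before $t_2$.

Each subpath contains one of $a,b$ and one of $t_1,t_2,t_3$. Cut $Y'$ between the last vertices of the two paths. Each of its pieces contains $q'$ or $t'$.

Joining corresponding pieces along the two paths gives two disjoint full sets. Both miss the set $T_1$ or $T_3$ that was deleted. That set, the two full sets, $v$ and the four roots give a $K_{4,4}^-$ minor. This contradicts (T1). ∎

By $4$-connectivity, every component of $G-N[v]$ is full. Since $n\ge8$, we obtain the following.

**Corollary 7.** *If $v$ has degree four, then $G-N[v]$ is connected. No two vertices of degree four have the same neighbourhood.*

## 5. Euler's formula produces two full sets

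A *fragment* is a component $H$ of $G-R$ with at least two vertices, where $R$ is a separating set of size four. Then $R=N(H)$. We write $R=\{1,2,3,4\}$ and define roots and full sets as before.

For a vertex set $F$, let $\rho(F)$ be the number of edges meeting $F$, minus $3|F|$. Thus $\rho(F)=-s(G-F)$.

**Lemma 8.** *Let $H$ be a fragment. Either $H=G-N[v]$ for a vertex $v$ of degree four, or $e(R)=1$ and $G-R$ has exactly two components, both fragments. In either case the roots can be labelled so that $H$ contains two disjoint $12$-connectors, and three disjoint $34$-connectors of which one is a vertex.*

*Proof.* By Lemma 2(c), every component $F$ of $G-R$ has $\rho(F)\ge1$. These values sum to $3-e(R)$. So $e(R)\le1$, and some component $F$ has $\rho(F)=1$.

Suppose $e(R)=0$. Contracting $F$ to a vertex gives a triangle-free minor with $s=0$ and a vertex of degree four. If $|F|\ge2$, this minor is $K_{3,4}$ by (M). Then $G-R$ has two singleton components, contrary to Corollary 7. So $F=\{v\}$, and $H=G-N[v]$ by Corollary 7. Lemma 4 and (C1) supply the connectors.

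Suppose instead that $12$ is the only edge in $R$. There are exactly two components, each with $\rho=1$. Neither is a single vertex, since $G$ is triangle-free. Also $|H|\ge3$, since two adjacent vertices cannot each have three neighbours in $R$.

Thus $J=G[H\cup R]$ has at least seven vertices and $s(J)=-1$. Lemma 3 gives two disjoint $12$-connectors and three disjoint $34$-connectors, all in $H$. Adding the edge $34$ to $J$ gives a minor of $G$ with $s=0$ and with two adjacent vertices of degree at least four. By (M) it has a triangle, so there is a vertex $34$-connector. By (C1) it can be included among the three. ∎

**Proposition 9.** *Every inclusion-minimal fragment $H$ contains two disjoint full sets.*

*Proof.* Suppose not. We first record:

$(**)$ *Every nonempty $F\subsetneq V(H)$ with $|N(F)|\le4$ is a single vertex.*

Indeed, by $4$-connectivity each component of $G[F]$ has neighbourhood $N(F)$. By minimality each component is a single vertex, and by Corollary 7 there is only one.

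**Step 1. Choosing connectors.**

Let $Q_1,Q_2$ be disjoint $12$-connectors in $H$, and let $Q_1'$ be the vertex $34$-connector from Lemma 8. We find a second $34$-connector $Q_2'$ so that *whenever some $Q_a$ meets some $Q_b'$, one contains the other*.

Consider the other two $34$-connectors from Lemma 8. If one misses $Q_1\cup Q_2$, use it. If some $Q_a$ meets both, use $Q_2'=Q_a$, as (C1) and (C2) permit. In the remaining case, one meets only $Q_1$ and the other meets only $Q_2$. This gives two disjoint full sets, a contradiction.

Put $S=Q_1\cup Q_2$ and $S'=Q_1'\cup Q_2'$.

**Step 2. $H$ contains two disjoint $S$–$S'$ paths.**

Otherwise some vertex $u$ separates $S$ from $S'$ in $H$. At most one component of $H-u$ is full. By $(**)$, every other component is a single vertex adjacent to $u$ and to three roots. Call such a vertex a *leaf*.

For one of $S,S'$, every component of $H-u$ meeting it is a leaf. Let $ij$ be the corresponding pair of roots. One of the two chosen $ij$-connectors avoids $u$, so it is a leaf. Then $u$ is adjacent to neither $i$ nor $j$, so the other connector is a leaf too.

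By Corollary 7, distinct leaves have distinct triples of roots. So these two leaves and $u$ form a full set, and $u$ is adjacent to no root. No component of $H-u$ can now be full, so all are leaves. Then $H$ has at most two $34$-connectors, contrary to Lemma 8. This proves Step 2.

Choose disjoint $S$–$S'$ paths $L_1,L_2$ that together meet as many of $Q_1,Q_2,Q_1',Q_2'$ as possible.

**Step 3. Attaching both paths to the roots $1$ and $2$.**

We construct disjoint connected sets $A_1,A_2$ in $H$, each adjacent to both $1$ and $2$, such that $A_t$ contains the first vertex of $L_t$. If the paths start in different connectors, use those connectors.

Otherwise we may assume that they start at the two vertices of $Q_1=ww'$, where $w$ is adjacent to $1$ and $w'$ to $2$. Let $F$ be the component of $H-Q_1$ containing $Q_2$. We claim that
$$F\cap(L_1\cup L_2\cup S')=\varnothing.\tag{3}$$
If not, take a $Q_2$–$(L_1\cup L_2\cup S')$ path $L$ in $F$. If $L$ ends on some $L_t$, use it to replace the initial part of $L_t$. Otherwise $L$ ends in some $Q_b'$. Substitute it for a path ending in $Q_b'$ if there is one, and for either path if there is none. In each case the new paths meet more of the four connectors. This proves (3).

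The set $Q_1\cup L_1$, together with the $34$-connector in which $L_1$ ends, is full and misses $F$. So $F$ is not full, and $N(F)\subseteq\{1,w,w',2,k\}$ for some $k\in\{3,4\}$.

Delete $k$, and apply (T2) to $\Gamma=G[F\cup\{1,w,w',2\}]$ with the order $1,w,w',2$. The second outcome contradicts $(**)$.

In the third outcome, delete the edge $12$ if it is present, and add a new vertex adjacent to $1$ and $2$ outside the disc. We obtain a triangle-free planar graph on $|F|+5$ vertices, with a $5$-cycle disjoint from $F$. It is not bipartite, so by Euler's formula it has at most $2(|F|+5)-5$ edges. Hence at most $2|F|$ edges of $\Gamma$ meet $F$. At most $|F|$ further edges join $F$ to $k$, so $\rho(F)\le0$. This contradicts Lemma 2(c) applied to $G-F$.

So $\Gamma$ has disjoint paths from $1$ to $w'$ and from $w$ to $2$. Deleting $1$ and $2$ from them gives $A_1$ and $A_2$. In this case $A_t$ lies in $F$, except for the first vertex of $L_t$.

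**Step 4. The two full sets.**

In the same way, construct $A_1',A_2'$ at the last vertices of $L_1,L_2$, each adjacent to $3$ and $4$. Let $F'$ be the analogue of $F$, when it is needed. The sets $A_t\cup L_t\cup A_t'$ are full. We check that they are disjoint.

By construction, $A_t$ and $A_t'$ miss $L_{3-t}$. By symmetry, it remains to show that $A_1\cap A_2'=\varnothing$.

- Suppose both sets are among the chosen connectors and they meet. By Step 1, one contains the other. If $A_1\subseteq A_2'$, then $L_1$ meets $A_2'$. If $A_2'\subseteq A_1$, then $L_2$ meets $A_1$. Both are impossible.
- If exactly one set was obtained from (T2), use (3) or its analogue for $F'$.
- If both were obtained from (T2), it suffices to show $F\cap F'=\varnothing$. The set $F$ is connected and misses $S'$, so if it met $F'$ it would lie in $F'$. But $F$ contains $Q_2$, while $F'$ misses $S$.

So $H$ has two disjoint full sets after all. ∎

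**Proposition 10.** *$G$ has minimum degree five.*

*Proof.* If $v$ has degree four, then $G-N[v]$ is a fragment. So a minimal fragment $H_1$ exists. By Propositions 6 and 9, $H_1$ satisfies the second alternative of Lemma 8. The other component of $G-N(H_1)$ therefore contains a minimal fragment $H_2$.

By $4$-connectivity there are four disjoint $N(H_1)$–$N(H_2)$ paths, and they avoid $H_1\cup H_2$. Each $H_i$ contains two disjoint full sets, by Proposition 9. Contracting these four sets and the four paths gives a $K_{4,4}$ minor, contrary to (T1). ∎

## 6. Vertices of degree five

Let $v$ have degree five, with roots $1,\dots,5$. All connectors in this section lie in $G-N[v]$. Let $M$ be the set of pairs of roots with no vertex connector. By Lemma 4, $M$ is a matching.

For each pair $e$, choose a family $\mathcal Q_e$ of two disjoint $e$-connectors, one of which is a vertex if $e\notin M$. By (C2), if $f\notin M$, then every connector misses a member of $\mathcal Q_f$.

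We may arrange that, for all disjoint pairs $e,f$, some member of $\mathcal Q_e$ misses some member of $\mathcal Q_f$. This can fail only when $M=\{e,f\}$. In that case (C2) shows that both members of $\mathcal Q_e$ are $f$-connectors, and we replace $\mathcal Q_f$ by $\mathcal Q_e$.

**Lemma 11.** *There are disjoint pairs $e,f\notin M$ such that $\lambda$ takes both values on the linkages in $\mathcal Q_e\times\mathcal Q_f$.*

*Proof.* Let $Q\in\mathcal Q_e$, and let $f$ be one of the three pairs disjoint from $e$. If $Q$ misses some $Q'\in\mathcal Q_f$, put $\lambda_e(Q,f)=\lambda(Q,Q')$. This is well defined by Lemma 5(a).

At most one of the three pairs $f$ lies in $M$, so at most one of the three values is still undefined. If there is one, define it so that
$$\sum_{f\cap e=\varnothing}\lambda_e(Q,f)=\omega(e).\tag{4}$$
If there is none, (4) holds by Lemma 5(b).

Suppose the lemma is false. We show, in order, that $\lambda_e(Q,f)$ never depends on $Q$.

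1. If $e,f\notin M$, this is our assumption.
2. If $e\notin M$ and $f\in M$, it follows from (4) and case 1.
3. If $e\in M$ and $f\notin M$, then $Q$ misses some $Q'\in\mathcal Q_f$. So $\lambda_e(Q,f)=\lambda_f(Q',e)$, and case 2 applies.
4. If $e,f\in M$, it follows from (4) and case 3.

Write $\lambda_{ef}$ for the common value. Since $\mathcal Q_e\times\mathcal Q_f$ contains a linkage, $\lambda_{ef}=\lambda_{fe}$. Summing (4) over all $e$ gives $\sum_e\omega(e)=0$. This contradicts Lemma 5(b). ∎

*Proof of Theorem 1.* Label the pairs in Lemma 11 as $12$ and $34$. Let $(Q_1,Q_1')$ and $(Q_2,Q_2')$ be linkages in $\mathcal Q_{12}\times\mathcal Q_{34}$ with different values. By Lemma 5(a), we have $Q_1\ne Q_2$ and $Q_1'\ne Q_2'$. By the same lemma, $Q_1$ meets $Q_2'$ and $Q_2$ meets $Q_1'$. Put
$$U=Q_1\cup Q_2,\qquad U'=Q_1'\cup Q_2',\qquad C=U\cap U'.$$
Both families contain a vertex connector, so $|U|,|U'|\le3$. The set $C$ meets all four connectors, so $|C|\ge2$.

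A $12$-path $P$ avoiding $\{3,4\}\cup U'$ would give
$$\lambda(Q_1,Q_1')=\lambda(P,Q_1')=\lambda(P,Q_2')=\lambda(Q_2,Q_2').$$
So there is no such path. With the symmetric statement, we obtain:

$(\dagger)$ *In $G$, the set $\{v,3,4\}\cup U'$ separates $1$ from $2$, and the set $\{v,1,2\}\cup U$ separates $3$ from $4$.*

Each of $U-C$ and $U'-C$ has at most one vertex. Label the roots so that a vertex of $U-C$ is adjacent to $2$, and a vertex of $U'-C$ is adjacent to $4$. Then $1$ and $3$ each have two neighbours in $C$.

Let $B=\{v,1,2,3,4\}\cup U\cup U'$. The root $1$ has at most four neighbours in $B$: the vertex $v$, two in $U$, and at most one in $U'-C$. By Proposition 10, it is adjacent to some component $F$ of $G-B$. By $(\dagger)$,
$$N(F)\subseteq\{v,1,3\}\cup C\qquad\text{or}\qquad N(F)\subseteq\{v,1,4\}\cup U'.\tag{5}$$

Each of $\{1,3\}\cup C$ and $\{1,4\}\cup U'$ has at most five vertices and at least as many edges as vertices. Indeed, each of its two roots has two neighbours in the rest of the set, and $C$ or $U'$ contains an edge when it has size three. By Lemma 2(d), neither set is separating. So $F$ is adjacent to $v$, and hence contains the root $5$.

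By symmetry, the component of $G-B$ containing $5$ is also adjacent to $3$. So (5) gives $N(F)\subseteq\{v,1,3\}\cup C$.

If $|C|=2$, the set $\{v,1,3\}\cup C$ separates $F$ from $2$. It has five vertices and six edges, contrary to Lemma 2(d).

If $|C|=3$, then $U=U'=C$, and the labels $1$ and $2$ may be interchanged in the argument above. The component containing $5$ is then adjacent to both $1$ and $2$, contrary to $(\dagger)$.

Hence no counterexample exists. ∎
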